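\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}
\newcommand{\mF}{\mathfrak F}
\newcommand{\mH}{\mathfrak H}
\newcommand{\cH}{\mathcal H}
\newcommand{\Fin}{\mathrm{fin}}
\newcommand{\Ofin}{\mathcal O_{\Fin}}
\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ugd}{\underline{\mathrm{gd}}}
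\newcommand{\ucd}{\underline{\mathrm{cd}}}
\newcommand{\uhd}{\underline{\mathrm{hd}}}
\newcommand{\uugd}{\underline{\underline{\mathrm{gd}}}}
\newcommand{\uucd}{\underline{\underline{\mathrm{cd}}}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uuE}{\underline{\underline{E}}}

\title[Virtually cyclic dimension of elementary amenable groups]{Commensurators and the virtually cyclic dimension of elementary amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By comparing a group with the commensurators of its infinite cyclic subgroups, we determine the minimal dimension of a classifying space with virtually cyclic stabilizers for every elementary amenable group. The answer involves only Hirsch length, cardinality and the property $\FP$. For an extension of a locally finite group of cardinality $\aleph_n$ by a virtually cyclic group, it tells which of the values $n+1$, $n+2$ and $n+3$ is taken. We also determine the minimal dimension for proper actions, and show that both dimensions equal their counterparts in Bredon cohomology.
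\end{abstract}

\maketitle

\section{Introduction}

Given a family $\mF$ of subgroups of a discrete group $G$, a model for the classifying space $E_{\mF}G$ is a $G$-CW-complex with stabilizers in $\mF$ in which every member of $\mF$ has a contractible fixed point set. For the families of finite and of virtually cyclic subgroups one writes $\uE G$ and $\uuE G$. The least dimensions of their models are denoted by $\ugd(G)$ and $\uugd(G)$, and the corresponding Bredon cohomological dimensions by $\ucd(G)$ and $\uucd(G)$. Much of the interest in $\uuE G$ comes from its role in the Farrell--Jones conjecture (see \cite{FJ}).

The number $\uugd(G)$ has been estimated or computed for word-hyperbolic groups (Juan-Pineda, Leary, \cite{JPL}), $\mathrm{CAT}(0)$-groups (L\"uck, \cite{LuckCAT}), virtually polycyclic groups (L\"uck, Weiermann, \cite{LW}) and solvable Baumslag--Solitar groups (Fluch, \cite{Fluch}), among others.

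In \cite{DP1}, Degrijse and Petrosyan prove that $n+1\leq\uugd(\G)\leq n+3$ when $\G$ is an extension of a locally finite group of cardinality $\aleph_n$ by a virtually cyclic group. They deduce that $\uugd(\G)$ is finite for every elementary amenable group $\G$ of finite Hirsch length $h$ and cardinality $\aleph_n$. In \cite{DP2} they obtain the explicit bound $\uugd(\G)\leq n+h+2$, together with examples that attain it for all $n$ and all $h\geq1$. So there is no better bound in terms of $n$ and $h$, and the remaining problem is to find the dimension of each individual group. L\"uck and Weiermann solved it for virtually polycyclic groups \cite[5.13]{LW}. At the bottom of the range, Degrijse showed that a countable group has $\uucd\leq1$ exactly when it is locally virtually cyclic \cite{Deg}.

We solve the problem for all elementary amenable groups. For the groups in the main theorem of \cite{DP1}, the answer is as follows. Here $\Comm_\G[C]$ is the commensurator of $C$ in $\G$.

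\begin{thma}
Let $\G$ be an extension of a locally finite group $\Lambda$ of cardinality $\aleph_n$ by a virtually cyclic group. If $\G$ is locally virtually cyclic, then $\uugd(\G)=n+1$. If it is not, then
\[
\uugd(\G)=\begin{cases}
n+3&\text{if $|\Lambda\cap\Comm_\G[C]|=\aleph_n$ for some infinite cyclic $C\leq\G$,}\\
n+2&\text{otherwise.}
\end{cases}
\]
\end{thma}

To state the general result, let $G$ be an elementary amenable group of finite Hirsch length $h(G)$ and of cardinality less than $\aleph_\omega$. Put
\[
\delta(G)=\begin{cases}
h(G)&\text{if $G$ is of type $\FP$,}\\
h(G)+n+1&\text{if $G$ is not of type $\FP$ and $|G|=\aleph_n$.}
\end{cases}
\]
The groups in the first case have an explicit description, recalled in Theorem \ref{th:KMN}. By a \emph{class} of $G$ we mean a commensurability class $[C]$ of infinite cyclic subgroups, and its \emph{weight} is $\delta(\Comm_G[C])$. Classes are counted individually, and not up to conjugacy.

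\begin{thmb}
Let $\G$ be an elementary amenable group of finite Hirsch length and of cardinality less than $\aleph_\omega$, and let $d=\delta(\G)$. Then
\begin{itemize}
\item[(a)] $\ugd(\G)=\ucd(\G)=d$;
\item[(b)] $\uugd(\G)=\uucd(\G)$, and this number is
\[
\begin{cases}
d+1&\text{if at least two classes have weight $d$,}\\
d-1&\text{if exactly one class has weight $d$ and none has weight $d-1$,}\\
d&\text{otherwise.}
\end{cases}
\]
\end{itemize}
For every other elementary amenable group, all four dimensions are infinite.
\end{thmb}

For virtually polycyclic groups, part (b) is the trichotomy of L\"uck and Weiermann, on which its form is modelled. As for part (a), it was known for locally finite groups (Dicks, Kropholler, Leary, Thomas, \cite{DKLT}). Flores and Nucinkis showed that $h\leq\ucd(\G)\leq h+1$ when $\G$ is countable \cite{FloresNuc}, and for virtually torsion-free $\G$ the value of $\ucd(\G)$ is given by work of Kropholler, Mart\'{\i}nez-P\'erez and Nucinkis \cite{Kr86,KMN,MPN}. The parallel problem for rational cohomological dimension is studied by Bridson and Kropholler in \cite{BK}, and we do not address it. The missing ingredient for (a) is a lower bound in the presence of an infinite locally finite normal subgroup. It requires no amenability. We write $\uhd$ for the Bredon homological dimension for the family of finite subgroups.

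\begin{thmc}
Let $\G$ be any group with a locally finite normal subgroup of cardinality at least $\aleph_n$. Then
\[ \ucd(\G)\geq\uhd(\G)+n+1, \]
with equality if $|\G|=\aleph_n$.
\end{thmc}

As in \cite{DP1,DP2}, our models come from the push-out of L\"uck and Weiermann. The lower bounds rest on one observation. If $\Lambda$ is a locally finite normal subgroup, then the points of a classifying space whose stabilizer in $\Lambda$ is large form an acyclic subcomplex. Here ``large'' may mean ``of order at least $m$'' or ``not contained in a given proper subgroup of $\Lambda$''. This leads to Theorem C. It also shows that every commensurator $N=\Comm_\G[C]$ that does not contain $\Lambda$ forces $\uucd(\G)>\ucd(N)$. The commensurators that do contain the locally finite radical are handled by group theory.

\section{Preliminaries}

Families of subgroups are nonempty and closed under conjugation and passage to subgroups. Every $G$-CW-complex with stabilizers in $\mF$ has a $G$-map to $E_\mF G$, unique up to $G$-homotopy (see \cite{LuckSurvey}). We write $\gd_\mF(G)$ for the least dimension of a model. For $K\leq G$, we abbreviate $\gd_{\mF\cap K}(K)$ to $\gd_\mF(K)$, and similarly for other dimensions.

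An \emph{$\mathcal O_\mF G$-module} is a contravariant functor from the category of $G$-sets $G/H$, with $H\in\mF$, to abelian groups. The free modules are those of the form $G/H\mapsto\Z[S^H]$, where $S$ is a $G$-set with stabilizers in $\mF$. The projective dimension of the constant module $\underline\Z$ is $\cd_\mF(G)$, and its Ext and Tor groups are the Bredon cohomology and homology of $G$. The cellular chains of the fixed point sets of $E_\mF G$ form a free resolution of $\underline\Z$, so $\cd_\mF(G)\leq\gd_\mF(G)$. Neither dimension increases on passing to a subgroup.

We use the index ``$\Fin$'' for the family of finite subgroups. For this family the flat dimension of $\underline\Z$ is $\uhd(G)$. It is the supremum of $\uhd(K)$ over the countable subgroups $K$ of $G$ \cite[3.1]{FN}, and $\ucd(K)\leq\uhd(K)+1$ for countable $K$ \cite{Nuc}.

\begin{theorem}[{L\"uck--Weiermann, \cite[5.1]{LW}; Fluch--Nucinkis, \cite[4.1]{FN}}]\label{th:trans}
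Let $\mF\subseteq\mH$ be families of subgroups of $G$. If $\gd_\mF(H)\leq k$ for all $H\in\mH$, then $\gd_\mF(G)\leq\gd_\mH(G)+k$. The same holds with $\cd$ in place of $\gd$.
\end{theorem}

We need four special cases.

\begin{corollary}\label{cor:trans}
Let $\mF$ be a family of subgroups of $G$.
\begin{itemize}
\item[(a)] Let $\pi\colon G\to Q$ be an epimorphism under which the members of $\mF$ have finite image. If $\gd_\mF(\pi^{-1}(F))\leq k$ for all finite $F\leq Q$, then $\gd_\mF(G)\leq k+\ugd(Q)$.
\item[(b)] Let $G$ act without inversions on a tree in which every member of $\mF$ fixes a vertex. If $\gd_\mF(G_v)\leq k$ for all vertices $v$, then $\gd_\mF(G)\leq k+1$.
\item[(c)] If $|G|=\aleph_n$ and $\gd_\mF(K)\leq k$ for all countable $K\leq G$, and if $\mF$ consists of countable groups, then $\gd_\mF(G)\leq k+n$. The same holds for $\cd$.
\item[(d)] $\ucd(G)\leq\uucd(G)+1$.
\end{itemize}
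\end{corollary}

Part (c) uses that the family of countable subgroups has an $n$-dimensional model \cite[2.1]{DP2}.

Two infinite virtually cyclic subgroups of $G$ are \emph{equivalent} if their intersection is infinite. For an infinite cyclic subgroup $C$, the group $\Comm_G[C]$ consists of the $g\in G$ for which $C^g$ is equivalent to $C$. It contains every virtually cyclic subgroup equivalent to $C$. These subgroups, together with the finite subgroups of $\Comm_G[C]$, form a family $\mF[C]$ in $\Comm_G[C]$.

\begin{theorem}[{L\"uck--Weiermann, \cite[2.3]{LW}}]\label{th:pushout}
Let $\mathcal I$ contain one class from each conjugacy orbit of classes of $G$, and write $N_C=\Comm_G[C]$. For any choice of models, and of cellular $N_C$-maps $\uE N_C\to\uE G$ and $\uE N_C\to E_{\mF[C]}N_C$, the double mapping cylinder of
\[
\uE G\longleftarrow\coprod_{[C]\in\mathcal I}G\times_{N_C}\uE N_C\longrightarrow\coprod_{[C]\in\mathcal I}G\times_{N_C}E_{\mF[C]}N_C
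\]
is a model for $\uuE G$.
\end{theorem}

We turn to elementary amenable groups. Their Hirsch length is additive in extensions, is the supremum of the Hirsch lengths of the finitely generated subgroups, and vanishes exactly for locally finite groups (see \cite{Hillman}). Additivity gives the following fact: if $H\leq G$ and $h(H)=h(G)<\infty$, then $h(H\cap R)=h(R)$ for every normal subgroup $R$ of $G$. Flores and Nucinkis proved that $\uhd(G)=h(G)$ \cite{FloresNuc}. A virtually polycyclic group $G$ has a cocompact model for $\uE G$ of dimension $h(G)$ \cite[5.26]{LuckSurvey}.

\begin{theorem}[{Wehrfritz, \cite[(g)]{Wehrfritz}}]\label{th:Wehr}
Let $\G$ be elementary amenable of finite Hirsch length, and let $\Lambda(\G)$ be its largest locally finite normal subgroup. Then $Q=\G/\Lambda(\G)$ has normal subgroups $P\leq M$ such that $P$ is torsion-free nilpotent, $M/P$ is free abelian of finite rank and $Q/M$ is finite. In particular, $Q$ is countable and virtually torsion-free.
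\end{theorem}

\begin{theorem}[{Kropholler--Mart\'{\i}nez-P\'erez--Nucinkis, \cite[1.1]{KMN}; see also \cite{Kr86,Kr93}}]\label{th:KMN}
An elementary amenable group $G$ is of type $\FP$ if and only if it is virtually torsion-free and $\mathrm{vcd}(G)=h(G)<\infty$. In that case, either $G$ is virtually polycyclic, or it has a normal subgroup $K$ such that
\begin{itemize}
\item[-] $G/K$ is finitely generated and virtually abelian;
\item[-] every subgroup $L$ of $G$ that contains $K$ with finite index is a strictly ascending HNN-extension of a finitely generated virtually nilpotent group.
\end{itemize}
\end{theorem}

The following conventions hold in the rest of the paper.

\begin{notation}\leavevmode
\begin{itemize}
\item[-] A group is \emph{admissible} if it is elementary amenable, of finite Hirsch length and of cardinality less than $\aleph_\omega$. Note that $\delta$ is unchanged on passing to a subgroup of finite index.
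\item[-] A group $G$ \emph{commensurates} its subgroup $C$ if $G=\Comm_G[C]$.
\item[-] The stabilizer of $x$ in $G$ is $G_x$, and $C_*(X)$ is the cellular chain complex of $X$.
\item[-] A space is \emph{acyclic} if it has the integral homology of a point. A chain complex with zero homology is called \emph{exact}.
\end{itemize}
\end{notation}

\section{The structure of commensurators}

The aim of this section is Proposition \ref{prop:comm}, which describes the commensurators of largest weight that contain the locally finite radical.

Suppose that a group $N$ commensurates an infinite cyclic subgroup $C=\langle c\rangle$. For each $g\in N$ there are nonzero integers $p,q$ with $gc^pg^{-1}=c^q$. Setting $\Delta(g)=|q/p|$ defines the \emph{modular homomorphism} $\Delta\colon N\to\Q_{>0}$. The target is free abelian, so the kernel contains every member of $\mF[C]$. When $N$ is virtually polycyclic, $\Delta$ is trivial \cite[5.14(v)]{LW}. Part (b) of the first lemma is essentially contained in \cite[3.4, 4.3]{DP1}.

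\begin{lemma}\label{lem:modular}
Let $N$ commensurate an infinite cyclic subgroup $C$.
\begin{itemize}
\item[(a)] Every finitely generated subgroup of $\ker\Delta$ normalizes a nontrivial subgroup of $C$.
\item[(b)] If $N$ is elementary amenable and $h(N)=1$, then every finitely generated subgroup of $N$ belongs to $\mF[C]$.
\end{itemize}
\end{lemma}

\begin{proof}
If the generators $g_1,\dots,g_m$ satisfy $g_ic^{p_i}g_i^{-1}=c^{\pm p_i}$, then they normalize $\langle c^{p_1\cdots p_m}\rangle$. This gives (a). In (b), the torsion-free group $\Delta(N)$ has Hirsch length zero, so it is trivial. A finitely generated subgroup $K$ containing $C$ therefore normalizes some nontrivial $C'\leq C$. The quotient $K/C'$ is finitely generated of Hirsch length zero, hence finite.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $C$ be an infinite cyclic subgroup of $\G$, and let $\Lambda$ be a locally finite normal subgroup of $\G$ contained in $\Comm_\G[C]$. Then $\Comm_\G[C]/\Lambda$ is the commensurator of $C\Lambda/\Lambda$ in $\G/\Lambda$.
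\end{lemma}

\begin{proof}
One inclusion is clear. If $g\Lambda$ lies in the commensurator of $C\Lambda/\Lambda$, then $C^g\cap C\Lambda$ is infinite cyclic. It is equivalent to $C$ by Lemma \ref{lem:modular}(b), applied to $C\Lambda$. Hence $g\in\Comm_\G[C]$.
\end{proof}

\begin{lemma}\label{lem:isolated}
Let $P\leq M\leq Q$ be as in Theorem \ref{th:Wehr}, let $C\leq Q$ be infinite cyclic and let $N=\Comm_Q[C]$. If $R\leq P$ and $h(N\cap R)=h(R)$, then $R\leq N$.
\end{lemma}

\begin{proof}
We may assume that $C=\langle c\rangle\leq M$. Since $R$ is nilpotent, there is a finite subnormal series from $N\cap R$ to $R$. Its factors have Hirsch length zero. So, given $x\in R$, there is $k\geq1$ with $x^k\in N$, say $x^kc^px^{-k}=c^q$ with $p,q\neq0$.

We claim that $p=q$. If $c\notin P$, this is seen in the free abelian group $M/P$. If $c\in P$, it is seen in the factor of the upper central series of $P$ in which $c$ is nontrivial, because this factor is torsion-free and is centralized by $x$. Therefore $(c^{-p}xc^p)^k=x^k$. Roots are unique in the torsion-free nilpotent group $P$, so $x$ commutes with $c^p$ and lies in $N$.
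\end{proof}

Let $L$ be a strictly ascending HNN-extension of a finitely generated virtually nilpotent group $B$, and let $L_0$ be the kernel of the natural map $L\to\Z$. It is an ascending union of conjugates of $B$, so $h(L)-1=h(L_0)=h(B)$. The group $L$ is transitive on the vertices of its Bass--Serre tree. These have valence at least three, so $L$ preserves no line. It does fix an end $\xi$. The elements of $L_0$ are those that fix a vertex, and every other element is hyperbolic with $\xi$ as one end of its axis.

\begin{lemma}\label{lem:HNN}
In this situation the following hold.
\begin{itemize}
\item[(a)] Every subgroup $H$ of $L$ that is not contained in $L_0$ is of type $\FP$.
\item[(b)] Every nilpotent normal subgroup of $L$ is contained in $L_0$.
\item[(c)] If $L$ commensurates an infinite cyclic subgroup $C$, then $C$ meets every vertex stabilizer nontrivially.
\end{itemize}
\end{lemma}

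\begin{proof}
(a) Choose $s\in H$ that maps to a generator of the image of $H$ in $\Z$ and translates towards $\xi$. Let $v$ be a vertex on its axis. An element that fixes a vertex also fixes the ray from that vertex to $\xi$. Hence $H_v\leq sH_vs^{-1}$, and $H\cap L_0$ is the union of the groups $s^iH_vs^{-i}$. So $H$ is an ascending HNN-extension of the finitely generated virtually nilpotent group $H_v$, and is of type $\FP$.

(b) Suppose that such a subgroup contains a hyperbolic element $s$. Then there is a series $\langle s\rangle=H_0\lhd H_1\lhd\dots\lhd H_m=L$. If $H_i$ preserves the axis of $s$, then this axis is the only $H_i$-invariant line, and so $H_{i+1}$ preserves it. By induction $L$ preserves a line, which is impossible.

(c) If a generator of $C$ were hyperbolic, then all its conjugates would have the same axis, and $L$ would preserve that line. So $C$ fixes a vertex $v$, and the nontrivial group $C\cap gCg^{-1}$ fixes $gv$ for each $g\in L$.
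\end{proof}

\begin{proposition}\label{prop:comm}
Let $\G$ be admissible, let $C\leq\G$ be infinite cyclic and let $N=\Comm_\G[C]$. Suppose that $\delta(N)=\delta(\G)$ and that $\Lambda(\G)\leq N$. Then either $N$ has finite index in $\G$, or there is $g\in\G\smallsetminus N$ such that $N\cap N^g$ has finite index in $N$.
\end{proposition}

\begin{proof}
Let $h=h(\G)$ and $|\G|=\aleph_n$, and take $Q$ and $P$ from Theorem \ref{th:Wehr}. By Lemma \ref{lem:quotient}, the group $\overline N=N/\Lambda(\G)$ is the commensurator of an infinite cyclic subgroup of $Q$. We first find a normal subgroup $R$ of $Q$ such that
\[ R\leq P,\qquad Q/R\text{ is virtually abelian},\qquad h(\overline N\cap R)=h(R). \]
If $h(N)=h$, we take $R=P$.

Suppose that $h(N)<h$. Then $\delta(\G)=\delta(N)\leq h+n$, so $\G$ is of type $\FP$. Thus $\G$ is countable and $\delta(N)=h$, which means that $h(N)=h-1$ and that $N$ is not of type $\FP$. As $\G$ is virtually torsion-free, $\Lambda(\G)$ is finite. Hence $Q$ is of type $\FP$, while $\overline N$ is not. In particular, $Q$ is not virtually polycyclic.

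Let $K\lhd Q$ be as in Theorem \ref{th:KMN}, and let $K_0$ be the kernel of the map $K\to\Z$ given by its HNN-structure. The quotient $\overline N/(\overline N\cap K)$ is of type $\FP$, so $\overline N\cap K$ is not. By Lemma \ref{lem:HNN}(a), it is contained in $K_0$. Therefore
\[ h(\overline N\cap K_0)\geq h-1-h(Q/K)=h(K)-1=h(K_0). \]
Put $R=P\cap K$. By Lemma \ref{lem:HNN}(b) it is a normal subgroup of $K_0$, so $h(\overline N\cap R)=h(R)$. Also, $Q/R$ embeds in the virtually abelian group $Q/P\times Q/K$. Thus $R$ has the required properties.

In both cases Lemma \ref{lem:isolated} gives $R\leq\overline N$. Let $\G_1$ be the preimage in $\G$ of an abelian subgroup of finite index in $Q/R$. Then $N\cap\G_1$ is normal in $\G_1$. If $\G_1\leq N$, then $N$ has finite index. Otherwise, any $g\in\G_1\smallsetminus N$ satisfies $N\cap\G_1\leq N\cap N^g$.
\end{proof}

\section{Upper bounds}

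In this section we construct the pieces of the push-out in the least possible dimension. The reductions follow those made homologically in \cite{FloresNuc}. We carry them out on spaces, in order to obtain two-dimensional models too. The following notion lets us pass to directed unions several times at the total cost of one dimension. Colimits are put to related use in \cite[\S4]{LW} and \cite[Part II]{BK}.

\begin{definition}
A $G$-CW-complex $Z$ is \emph{$k$-approximable} if the inclusion of each cocompact $G$-subcomplex into $Z$ factors, up to $G$-homotopy, through a cocompact $G$-CW-complex of dimension at most $k$. We write $\ad_\mF(G)$ for the least $k$ such that $E_\mF G$ is $k$-approximable.
\end{definition}

The image of a cocompact complex under a $G$-map lies in a cocompact subcomplex, so approximability depends only on the $G$-homotopy type. By the universal property, $\ad_\mF(G)\leq k$ if and only if every cocompact $G$-CW-complex with stabilizers in $\mF$ has a $G$-map to such a complex of dimension at most $k$.

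\begin{lemma}\label{lem:glue}
Let $Z=Z_1\cup_\varphi(Z_0\times D^j)$, where $\varphi\colon Z_0\times S^{j-1}\to Z_1$ is a cellular $G$-map. If $Z_1$ is $k$-approximable and $Z_0$ is $(k-j)$-approximable, then $Z$ is $k$-approximable.
\end{lemma}

\begin{proof}
Call a cocompact $G$-CW-complex \emph{$k$-small} if it is $G$-homotopy equivalent to a cocompact one of dimension at most $k$. A cellular $G$-map from a cocompact complex $A$ to a $k$-approximable complex extends to a cellular $G$-map on a $k$-small complex containing $A$. Indeed, it factors up to homotopy through a cellular map $A\to Y$ with $Y$ cocompact and $\dim Y\leq k$, and we may use the mapping cylinder of $A\to Y$.

Every cocompact subcomplex of $Z$ lies in one of the form $A=A_1\cup_\varphi(A_0\times D^j)$, with $A_i\subseteq Z_i$ cocompact. Extend $A_0\to Z_0$ to a map $\beta\colon B_0\to Z_0$, where $B_0$ is $(k-j)$-small. Form $A_1'$ by gluing $B_0\times S^{j-1}$ to $A_1$ along $A_0\times S^{j-1}$, using $\varphi$. The inclusion of $A_1$ and the map $\varphi\circ(\beta\times\mathrm{id})$ define a map $A_1'\to Z_1$, which we extend over a $k$-small complex $B_1$. The inclusion of $A$ in $Z$ now factors through $B_1\cup(B_0\times D^j)$. This complex is $k$-small, by the homotopy invariance of such push-outs and cellular approximation.
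\end{proof}

\begin{lemma}\label{lem:ad}
Let $\mF$ be a family of finitely generated subgroups of $G$.
\begin{itemize}
\item[(a)] If each finite subset of $G$ lies in a subgroup $K$ with $\ad_\mF(K)\leq k$, then $\ad_\mF(G)\leq k$.
\item[(b)] Let $\pi\colon G\to Q$ be an epimorphism onto a virtually polycyclic group under which the members of $\mF$ have finite image. If $\ad_\mF(\pi^{-1}(F))\leq k$ for all finite $F\leq Q$, then $\ad_\mF(G)\leq k+h(Q)$.
\item[(c)] If $G$ is countable, then $\gd_\mF(G)\leq\ad_\mF(G)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A cocompact $G$-CW-complex $A$ with stabilizers in $\mF$ has the form $G\times_KA'$, with $K$ finitely generated and $A'$ a cocompact $K$-CW-complex. This follows by induction on the number of orbits of cells. If $G/H\times D^j$ is attached to $G\times_KA'$, then the image of $\{H\}\times S^{j-1}$ lies in finitely many translates $g_iA'$, and we replace $K$ by the group generated by $K$, $H$ and the $g_i$. After enlarging $K$ once more, we have $\ad_\mF(K)\leq k$. So $A'$ maps to a cocompact $K$-complex $Y$ of dimension at most $k$ with stabilizers in $\mF$, and $A$ maps to $G\times_KY$.

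(b) Let $E$ be a model for $E_\mF G$, and let $X$ be a cocompact model for $\uE Q$ of dimension $h(Q)$. Then $X\times E$ is again a model for $E_\mF G$. It is built by successively attaching finitely many pieces $(G/L\times E)\times D^j$, where $j\leq h(Q)$ and $L$ is the preimage of a finite subgroup of $Q$. Up to $G$-homotopy equivalence, the attaching maps may be taken cellular. Each $G/L\times E\cong G\times_LE$ is $k$-approximable, so Lemma \ref{lem:glue} applies.

(c) Let $k=\ad_\mF(G)$. The family $\mF$ is countable, so there is a model $E$ with countably many cells, for instance the infinite join of copies of $\coprod_{H\in\mF}G/H$. We can choose inductively an exhaustion $E_1\subseteq E_2\subseteq\cdots$ of $E$ by cocompact subcomplexes, and cellular $G$-maps $E_i\to Y_i\to E_{i+1}$ with $\dim Y_i\leq k$ whose composite is $G$-homotopic to the inclusion. The mapping telescope of $Y_1\to Y_2\to\cdots$ has dimension at most $k+1$. It is $G$-homotopy equivalent to the telescope of the $E_i$, and hence to $E$.
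\end{proof}

\begin{lemma}\label{lem:adh}
Let $\G$ be elementary amenable of finite Hirsch length $h$. Then $\ad_\Fin(\G)\leq h$. If $\G$ commensurates an infinite cyclic subgroup $C$, then $\ad_{\mF[C]}(\G)\leq h-1$.
\end{lemma}

\begin{proof}
We apply parts (a) and (b) of Lemma \ref{lem:ad} alternately. The first inequality holds for finite groups, and so by (a) for locally finite groups. By (b), it holds for locally finite-by-virtually polycyclic groups, and then by (a) for locally finite-by-virtually nilpotent groups. The general case follows from (b), applied to the map $\G\to Q/P$ of Theorem \ref{th:Wehr}.

Now let $\G$ commensurate $C$. The image of $\Delta$ is free abelian of some finite rank $r$. Let $K$ be a finitely generated subgroup of $\ker\Delta$ that contains $C$. By Lemma \ref{lem:modular}(a), it normalizes a nontrivial subgroup $C'\leq C$. A model for $\uE(K/C')$ is a model for $E_{\mF[C]\cap K}K$, so
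\[ \ad_{\mF[C]}(K)\leq\ad_\Fin(K/C')\leq h-r-1. \]
By (a), the same bound holds for $\ker\Delta$. Applying (b) to $\Delta$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\G$ be admissible.
\begin{itemize}
\item[(a)] $\ugd(\G)\leq\delta(\G)$.
\item[(b)] If $\G$ commensurates an infinite cyclic subgroup $C$, then $\gd_{\mF[C]}(\G)\leq\delta(\G)-1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $h=h(\G)$. Suppose first that $\G$ is not of type $\FP$. By Lemmas \ref{lem:adh} and \ref{lem:ad}(c), every countable subgroup has $\ugd\leq h+1$. In the situation of (b), every countable subgroup that contains $C$, and hence every countable subgroup, has $\gd_{\mF[C]}\leq h$. Both statements now follow from Corollary \ref{cor:trans}(c).

From now on let $\G$ be of type $\FP$, so that $\delta(\G)=h$. Part (a) is known when $\G$ is virtually polycyclic. Otherwise, take $K$ as in Theorem \ref{th:KMN}, and let $L$ contain $K$ with finite index. The vertex stabilizers in the Bass--Serre tree of $L$ are virtually polycyclic of Hirsch length $h(K)-1$. Corollary \ref{cor:trans}(b) gives $\ugd(L)\leq h(K)$, and then Corollary \ref{cor:trans}(a) gives $\ugd(\G)\leq h$.

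For (b), suppose first that $\Delta$ is trivial. This includes the virtually polycyclic case. As $\G$ is finitely generated, some nontrivial $C'\leq C$ is normal in $\G$. The quotient of a group of type $\FP$ by a normal subgroup of type $\FP$ is of type $\FP$ \cite[2.7]{Bieri}. So, by (a), we have $\gd_{\mF[C]}(\G)\leq\ugd(\G/C')\leq h-1$.

Suppose finally that $\Delta$ is nontrivial, and take $K$ and $L$ as before. The image of $C$ in $\G/K$ is finite, since otherwise $\Delta$ would factor through a modular homomorphism of this virtually polycyclic group. Hence we may assume that $C\leq K$, and all members of $\mF[C]$ have finite image in $\G/K$. By Lemma \ref{lem:HNN}(c), each member of $\mF[C]\cap L$ has a finite orbit in the tree of $L$, and so fixes a vertex. By the same lemma, $C\cap L_v$ is infinite cyclic for every vertex $v$. The virtually polycyclic case gives $\gd_{\mF[C]}(L_v)\leq h(K)-2$. Parts (b) and (a) of Corollary \ref{cor:trans} now yield $\gd_{\mF[C]}(L)\leq h(K)-1$ and $\gd_{\mF[C]}(\G)\leq h-1$.
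\end{proof}

\section{Lower bounds}

No group in this section is assumed to be elementary amenable. We use the following standard fact twice.

\begin{lemma}\label{lem:sum}
Let $D$ be a chain complex of free abelian groups with a given basis. Let $\{D_\alpha\}$ be a nonempty collection of subcomplexes spanned by subsets of the basis, closed under finite intersections. If each inclusion $D_\alpha\to D$ is a quasi-isomorphism, then so is $\sum_\alpha D_\alpha\to D$.
\end{lemma}

\begin{proof}
For finite sums, use induction on the number of terms, the Mayer--Vietoris sequence and the identity $(D_1+\dots+D_{m-1})\cap D_m=\sum_{i<m}(D_i\cap D_m)$. Then pass to the directed union.
\end{proof}

We begin with the family of finite subgroups. The next definition records the structure of a free Bredon resolution that is needed for an induction on cardinality.

\begin{definition}
Let a countable group $K$ act by automorphisms on a locally finite group $\Lambda$. A \emph{$(K,\Lambda)$-complex} is a nonnegatively graded chain complex $D$ of $\Z K$-modules, with a $K$-invariant homogeneous $\Z$-basis $S$ and a $K$-map $\ell$ from $S$ to the set of finite subgroups of $\Lambda$, such that
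\begin{itemize}
\item[-] $K_\sigma$ is finite for all $\sigma\in S$;
\item[-] $K_\sigma\leq K_\tau$ and $\ell(\sigma)\leq\ell(\tau)$ whenever $\tau$ occurs in $\partial\sigma$.
\end{itemize}
For finite subgroups $H\leq K$ and $F\leq\Lambda$, let $D(H,F)$ be the subcomplex spanned by the $\sigma$ with $H\leq K_\sigma$ and $F\leq\ell(\sigma)$. We call $D$ \emph{stable} if all the inclusions $D(H,F)\to D(H,1)$ are quasi-isomorphisms.
\end{definition}

If a $K$-invariant subset of $S$ spans a subcomplex, then this subcomplex and the quotient by it are again $(K,\Lambda)$-complexes.

The assignment $K/H\mapsto D(H,1)$ is a complex of free $\Ofin K$-modules. Let $V$ be a covariant functor from $\Ofin K$ to abelian groups. We write $D\otimes V$ for the tensor product over $\Ofin K$, and $H_*(D;V)$ for its homology. As a graded group, $D\otimes V$ has one direct summand $V(K/K_\sigma)$ for each orbit $K\sigma\subseteq S$. A quasi-isomorphism between nonnegatively graded complexes of free $\Ofin K$-modules is a chain homotopy equivalence, so it induces an isomorphism on $H_*(-;V)$.

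Let $\mathcal U$ be a nonempty $K$-invariant set of finite subgroups of $\Lambda$ that is closed under passing to finite overgroups. The $\sigma$ with $\ell(\sigma)\in\mathcal U$ span a subcomplex $D_{\mathcal U}$. If $D$ is stable, then
\begin{equation}\label{eq:large}
D_{\mathcal U}(H,F)\longrightarrow D(H,F)\quad\text{is a quasi-isomorphism for all $H$ and $F$.}
\end{equation}
Indeed, the source is the sum of the $D(H,F')$ with $F\leq F'\in\mathcal U$. Since $\Lambda$ is locally finite and $D(H,F')\cap D(H,F'')=D(H,\langle F',F''\rangle)$, this collection is nonempty and closed under finite intersections. So Lemma \ref{lem:sum} applies.

The descent to a substructure of smaller cardinality in the next proof is a familiar device in the study of dimension (see \cite{Osofsky,DKLT}).

\begin{proposition}\label{prop:stable}
Let $D$ be a stable $(K,\Lambda)$-complex with $D_i=0$ for $i>d$, and suppose that $|\Lambda|\geq\aleph_n$. Then $H_i(D;V)=0$ for all $V$ and all $i\geq d-n$.
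\end{proposition}

\begin{proof}
We use induction on $n$. Let $n=0$, and let $\mathcal U_m$ be the set of finite subgroups of $\Lambda$ of order at least $m$. It is nonempty because $\Lambda$ is infinite. By \eqref{eq:large}, the map $H_d(D_{\mathcal U_m};V)\to H_d(D;V)$ is onto. There are no nonzero boundaries in degree $d$, so every $d$-cycle of $D\otimes V$ lies in $D_{\mathcal U_m}\otimes V$ for all $m$. But a cycle involves only finitely many orbits, and $|\ell(\sigma)|$ is constant on each orbit. Hence every $d$-cycle is zero.

Let $n\geq1$, and let $z$ be a cycle of $D\otimes V$ of degree $i\geq d-n$. We claim that there are a $K$-invariant subgroup $\Lambda'\leq\Lambda$ of cardinality $\aleph_{n-1}$ and a $K$-invariant subset $S'\subseteq S$ such that
\begin{itemize}
\item[-] $S'$ spans a subcomplex $D'$, and $z\in D'\otimes V$;
\item[-] $\ell(\sigma)\leq\Lambda'$ for all $\sigma\in S'$;
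\item[-] $D'$ is a stable $(K,\Lambda')$-complex.
\end{itemize}
Start with the union $S^{(0)}$ of the orbits involved in $z$, and with any subgroup $\Lambda^{(0)}$ of cardinality $\aleph_{n-1}$. Suppose that $S^{(j)}$ and $\Lambda^{(j)}$ are given, both of cardinality at most $\aleph_{n-1}$. Consider all triples $(H,F,x)$, where $H\leq K$ and $F\leq\Lambda^{(j)}$ are finite, and $x\in D(H,1)$ is a chain supported on $S^{(j)}$ with $\partial x\in D(H,F)$. There are at most $\aleph_{n-1}$ of them. Since $D(H,1)/D(H,F)$ is exact, we can choose for each triple a chain $y\in D(H,1)$ with $x-\partial y\in D(H,F)$. Let $S^{(j+1)}$ be the smallest $K$-invariant set that contains $S^{(j)}$, the supports of these $y$, and the supports of the $\partial\sigma$ for $\sigma\in S^{(j)}$. Let $\Lambda^{(j+1)}$ be the smallest $K$-invariant subgroup that contains $\Lambda^{(j)}$ and the $\ell(\sigma)$ for $\sigma\in S^{(j)}$. As $K$ is countable, the cardinality bounds persist. The unions $S'=\bigcup_jS^{(j)}$ and $\Lambda'=\bigcup_j\Lambda^{(j)}$ have the three properties.

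Let $\mathcal W$ be the set of finite subgroups of $\Lambda$ that are not contained in $\Lambda'$. It is nonempty, since $|\Lambda'|<|\Lambda|$. The quotient $E=D/D_{\mathcal W}$ is a $(K,\Lambda')$-complex with basis $\{\sigma\mid\ell(\sigma)\leq\Lambda'\}$. By \eqref{eq:large}, all the complexes $E(H,F)$ are exact, and so $H_*(E;V)=0$.

The set $S'$ is part of the basis of $E$. Hence $D'$ embeds in $E$, and $D''=E/D'$ is a $(K,\Lambda')$-complex that vanishes above degree $d$. The connecting homomorphisms are isomorphisms
\[ H_{j+1}(D''(H,F))\cong H_j(D'(H,F)),\qquad H_{j+1}(D'';V)\cong H_j(D';V) \]
for all integers $j$. The first is natural in $F$, so $D''$ is stable. As $i+1\geq d-(n-1)$, the induction hypothesis gives $H_{i+1}(D'';V)=0$. Thus $H_i(D';V)=0$, and $z$ is a boundary.
\end{proof}

We turn to the family of virtually cyclic subgroups. Fix a group $\G$, a model $X$ for $\uuE\G$ and a model $E$ for $\uE\G$. Given a subgroup $H\leq\G$ and an $\Ofin H$-module $M$, define a cohomology theory on $H$-CW-pairs by
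\[ \cH^*(Y,Y')=H^*\Big(\mathrm{Hom}_{\Ofin H}\big(C_*((Y\times E)^-,(Y'\times E)^-),M\big)\Big), \]
where the dash stands for the fixed points of a variable finite subgroup of $H$. Call an $H$-subcomplex $Y$ of $X$ \emph{$H$-acyclic} if $Y^F$ is acyclic for every finite $F\leq H$. For such $Y$, the complex $C_*((Y\times E)^-)$ is a free resolution of $\underline\Z$. Hence the restriction $\cH^*(X)\to\cH^*(Y)$ is an isomorphism, and both sides are $H^*_\Fin(H;M)$.

For a subgroup $N$ and an infinite cyclic subgroup $C$ of $\G$, consider the subcomplexes
\begin{align*}
S_N&=\{x\in X\mid \G_x\text{ is infinite or is not contained in }N\},\\
X_C&=\{x\in X\mid \G_x\text{ is infinite and equivalent to }C\}.
\end{align*}
The first is $N$-invariant and the second is $\Comm_\G[C]$-invariant. The second is also $\Comm_\G[C]$-acyclic. Indeed, a finite subgroup $F$ of $\Comm_\G[C]$ normalizes some nontrivial $C'\leq C$ by Lemma \ref{lem:modular}(a). Then $(X_C)^F$ is the directed union of the contractible complexes $X^{FC''}$, where $1\neq C''\leq C'$.

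\begin{lemma}\label{lem:vanish}
If $H\leq N\leq\G$, then $\cH^i(X,S_N)=0$ for all $i>\uucd(\G)$.
\end{lemma}

\begin{proof}
The cells outside $S_N$ have finite stabilizers, so $C_*(X^-,S_N^-)$ is a complex of free $\Ofin H$-modules. The projection onto it from $C_*((X\times E)^-,(S_N\times E)^-)$ is a quasi-isomorphism. So it can be used to compute $\cH^*(X,S_N)$.

Let $k=\uucd(\G)$ be finite. The resolution of $\underline\Z$ defined by $X$, for the family of virtually cyclic subgroups of $\G$, is chain homotopy equivalent to one of length $k$. Hence there are $\G$-maps $s\colon C_j(X)\to C_{j+1}(X)$ that preserve $C_*(X^V)$ for each virtually cyclic $V$, and that satisfy $\partial s+s\partial=\mathrm{id}$ in degrees above $k$. If $\sigma$ is a cell of $S_N$, then $X^{\G_\sigma}\subseteq S_N$. So $s$ preserves $C_*(S_N)$, and induces maps of $\Ofin H$-modules on $C_*(X^-,S_N^-)$. Every cocycle $f$ of degree above $k$ is then the coboundary of $f\circ s$.
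\end{proof}

Parts (a) and (c) of the next proposition adapt the Mayer--Vietoris arguments used for virtually polycyclic groups in \cite[\S5]{LW}. Part (b) needs only one commensurator, which may meet all the others trivially.

\begin{proposition}\label{prop:lower}
Let $\G$ be a group.
\begin{itemize}
\item[(a)] If $C$ and $C'$ are inequivalent infinite cyclic subgroups, then
\[ \uucd(\G)\geq\ucd(\Comm_\G[C]\cap\Comm_\G[C'])+1. \]
\item[(b)] If $C$ is infinite cyclic, and $\G$ has a locally finite normal subgroup $\Lambda$ that is not contained in $\Comm_\G[C]$, then
\[ \uucd(\G)\geq\ucd(\Comm_\G[C])+1. \]
\item[(c)] If $d=\ucd(\G)$ is finite and $\ucd(\Comm_\G[C])<d$ for all infinite cyclic $C$, then $\uucd(\G)\geq d$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a) and (b), put $N=\Comm_\G[C]$. Let $Z$ be the set of points of $X$ whose stabilizer either is not contained in $N$, or is infinite and not equivalent to $C$. Both conditions pass to virtually cyclic overgroups, so $Z$ is an $N$-subcomplex. Every virtually cyclic group equivalent to $C$ lies in $N$. Therefore $S_N$ is the disjoint union of $X_C$ and $Z$.

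Suppose that $H\leq N$ and that $Z$ contains an $H$-acyclic subcomplex $Y$. We claim that $\uucd(\G)\geq\ucd(H)+1$. Take any $m$ and $M$ with $H^m_\Fin(H;M)\neq0$, and consider the exact sequence
\[ \cH^m(X)\longrightarrow\cH^m(X_C)\oplus\cH^m(Z)\longrightarrow\cH^{m+1}(X,S_N). \]
The restriction $\cH^m(X)\to\cH^m(Z)$ is injective, since its composite with the restriction to $Y$ is an isomorphism. On the other hand, $\cH^m(X_C)\cong H^m_\Fin(H;M)$ contains an element $\alpha\neq0$. Then $(\alpha,0)$ is not in the image of the first map, so $\cH^{m+1}(X,S_N)\neq0$. The claim follows from Lemma \ref{lem:vanish}.

Part (a) is the case $H=N\cap\Comm_\G[C']$ and $Y=X_{C'}$.

For (b), take $H=N$ and
\[ Y=\{x\in X\mid \G_x\cap\Lambda\text{ is not contained in }N\}. \]
This is an $N$-subcomplex of $Z$. Let $F\leq N$ be finite. The group $\Lambda F$ is locally finite, so $Y^F$ is the union of the complexes $X^V$, where $V$ runs over the finite groups with $F\leq V\leq\Lambda F$ and $V\cap\Lambda\not\leq N$. This set of groups is nonempty, and it contains the group generated by any two of its members. Each $X^V$ is contractible, so $Y^F$ is acyclic by Lemma \ref{lem:sum}. Thus $Y$ is $N$-acyclic, and the claim applies.

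For (c), take $H=\G$ and a module $M$ with $H^d_\Fin(\G;M)\neq0$. In the notation of Theorem \ref{th:pushout}, we have $S_\G=\coprod_{[C]\in\mathcal I}\G\times_{N_C}X_C$. Hence
\[ \cH^d(S_\G)\cong\prod_{[C]\in\mathcal I}H^d_\Fin(N_C;M)=0. \]
So $\cH^d(X,S_\G)$ maps onto $\cH^d(X)\neq0$, and Lemma \ref{lem:vanish} gives $\uucd(\G)\geq d$.
\end{proof}

\section{Proofs of Theorems A, B and C}

Each theorem is deduced from the one that follows it, so we start with the last.

\begin{proof}[Proof of Theorem C]
Let $\Lambda$ be the given normal subgroup. For the inequality, we may assume that $d=\ucd(\G)$ is finite. Since $\G$ is infinite, $d\geq\cd_\Q(\G)\geq1$. By the Eilenberg swindle, $\underline\Z$ has a free resolution $P_*$ of length $d$ over $\Ofin\G$. Write $P_*(\G/H)=\Z[S^H]$, where $S$ is a graded $\G$-set with finite stabilizers. By naturality, $\partial\sigma\in\Z[S^{\G_\sigma}]$ for all $\sigma\in S$.

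Let $K$ be a countable subgroup of $\G$, acting on $\Lambda$ by conjugation. With $\ell(\sigma)=\G_\sigma\cap\Lambda$, the complex $D=P_*(\G/1)$ is a $(K,\Lambda)$-complex. If $H\leq K$ and $F\leq\Lambda$ are finite, then $\langle H,F\rangle$ is finite, because it lies in the locally finite group $\Lambda H$. So $D(H,F)=P_*(\G/\langle H,F\rangle)$ is a resolution of $\Z$, compatibly with the augmentation of $D$. It follows that $D$ is stable and that $H_*(D;V)$ is the Bredon homology of $K$ with coefficients in $V$. By Proposition \ref{prop:stable}, we have $\uhd(K)\leq d-n-1$. Taking the supremum over $K$ gives the inequality.

Every countable subgroup $K$ satisfies $\ucd(K)\leq\uhd(\G)+1$. So if $|\G|=\aleph_n$, the reverse inequality follows from Corollary \ref{cor:trans}(c).
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $h=h(\G)$, $\Lambda=\Lambda(\G)$ and $Q=\G/\Lambda$.

(a) By Proposition \ref{prop:upper}(a), it is enough to show that $\ucd(\G)\geq d$. If $\G$ is of type $\FP$, this follows from $\uhd(\G)=h$. If $\Lambda$ is infinite, then $|\Lambda|=|\G|$ because $Q$ is countable, and Theorem C applies. In the remaining case $\Lambda$ is finite, $d=h+1$ and $Q$ is not of type $\FP$. One always has $\mathrm{vcd}(Q)\geq h$, so Theorem \ref{th:KMN} gives $\mathrm{vcd}(Q)\geq h+1$. A projective resolution of $\underline\Z$ over $\Ofin\G$, evaluated at $\G/\Lambda$, is a projective resolution of $\Z$ over any torsion-free subgroup of $Q$. Hence $\ucd(\G)\geq\mathrm{vcd}(Q)\geq d$.

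(b) Write $N_C=\Comm_\G[C]$, and let $w(C)$ be the weight of $[C]$. By (a), we have $w(C)=\ucd(N_C)\leq d$. By Proposition \ref{prop:upper}, the models for $\uE\G$, $\uE N_C$ and $E_{\mF[C]}N_C$ in Theorem \ref{th:pushout} can be chosen of dimensions at most $d$, $w(C)$ and $w(C)-1$. Therefore
\begin{equation}\label{eq:upper}
\uugd(\G)\leq\max\big(\{d\}\cup\{w(C)+1\mid[C]\text{ a class}\}\big).
\end{equation}
In each of the following cases, we bound $\uugd(\G)$ from above and $\uucd(\G)$ from below by the same number.

\emph{No class has weight $d$.} Then $\uugd(\G)\leq d$ by \eqref{eq:upper}, and $\uucd(\G)\geq d$ by Proposition \ref{prop:lower}(c).

\emph{Exactly one class $[C_0]$ has weight $d$.} Conjugate classes have equal weights, so $N_{C_0}=\G$. In Theorem \ref{th:pushout}, take $\uE N_{C_0}\to\uE\G$ to be the identity. The resulting model contains the mapping cylinder of $\uE\G\to E_{\mF[C_0]}\G$. Collapsing this cylinder onto its target does not change the $\G$-homotopy type, and gives
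\[ \uugd(\G)\leq\max\big(\{d-1\}\cup\{w(C)+1\mid[C]\neq[C_0]\}\big). \]
If no class has weight $d-1$, this bound is $d-1$, and $\uucd(\G)\geq d-1$ by Corollary \ref{cor:trans}(d). If some class $[C]$ has weight $d-1$, the bound is $d$. In that case Proposition \ref{prop:lower}(a), applied to $C$ and $C_0$, gives $\uucd(\G)\geq\ucd(N_C)+1=d$.

\emph{Two distinct classes $[C]$ and $[C']$ have weight $d$.} By \eqref{eq:upper}, we have $\uugd(\G)\leq d+1$. If one of $N_C$ and $N_{C'}$ does not contain $\Lambda$, then $\uucd(\G)\geq d+1$ by Proposition \ref{prop:lower}(b). So assume that both contain $\Lambda$. If both have finite index in $\G$, then $\ucd(N_C\cap N_{C'})=\delta(N_C\cap N_{C'})=d$, and Proposition \ref{prop:lower}(a) gives $\uucd(\G)\geq d+1$. Otherwise one of them, say $N_C$, has infinite index. By Proposition \ref{prop:comm}, there is $g\notin N_C$ such that $N_C\cap N_{C^g}$ has finite index in $N_C$. Then $C$ and $C^g$ are inequivalent and $\ucd(N_C\cap N_{C^g})=d$. Again Proposition \ref{prop:lower}(a) gives $\uucd(\G)\geq d+1$.

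Finally, let $\G$ be elementary amenable but not admissible. If $h$ is infinite, then so is $\uhd(\G)$. If $h$ is finite, then $|\Lambda|\geq\aleph_\omega$, and Theorem C applies for every $n$. In both cases $\ucd(\G)$ is infinite. By Corollary \ref{cor:trans}(d), so are the other three dimensions.
\end{proof}

\begin{proof}[Proof of Theorem A]
A group with an infinite locally finite subgroup is not virtually torsion-free, so by Theorem \ref{th:KMN} it is not of type $\FP$ if it is elementary amenable. If $\G/\Lambda$ is finite, then $\delta(\G)=n+1$ and there are no classes. Theorem B gives $\uugd(\G)=n+1$, as in \cite{DKLT}.

Let $\G/\Lambda$ be infinite, so that $\delta(\G)=n+2$. Each $\Comm_\G[C]$ is an extension of $T=\Lambda\cap\Comm_\G[C]$ by an infinite virtually cyclic group. The weight of $[C]$ is therefore $1$ if $T$ is finite, and $m+2$ if $|T|=\aleph_m$. It equals $\delta(\G)$ exactly when $|T|=\aleph_n$.

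If $\G$ is locally virtually cyclic, it has a single class, with commensurator $\G$, and Theorem B gives $n+1$. Conversely, if exactly one class has weight $n+2$, then its commensurator is $\G$, and $\G$ is locally virtually cyclic by Lemma \ref{lem:modular}(b). So if $\G$ is not locally virtually cyclic, the number of classes of weight $n+2$ is either zero or at least two. Theorem B gives $n+2$ in the first case and $n+3$ in the second.
\end{proof}

The upper bound in the next corollary was proved for countable groups in \cite{DP2}, where it is also shown to fail for general groups.

\begin{corollary}
Let $\G$ be elementary amenable. Then $\ugd(\G)-1\leq\uugd(\G)\leq\ugd(\G)+1$. If $\G_0$ has finite index in $\G$, then $\ugd(\G_0)=\ugd(\G)$ and $\uugd(\G_0)=\uugd(\G)$.
\end{corollary}

\begin{proof}
The group $\G_0$ is admissible if and only if $\G$ is. In that case $\delta(\G_0)=\delta(\G)$, and $[C]\mapsto[C\cap\G_0]$ is a bijection between their classes that preserves weights. All statements now follow from Theorem B.
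\end{proof}

\begin{example}
Let $T$ be locally finite of cardinality $\aleph_n$, and let $\wr$ denote the restricted wreath product. By Theorem A,
\[ \uugd(T\times\Z)=n+1,\qquad\uugd(T\wr\Z)=n+2,\qquad\uugd\big(T\times((\Z/2)\wr\Z)\big)=n+3. \]
For the second group, note that an element of the base group that lies in $\Comm[C]$ commutes with an element of infinite order. Its support is then finite and invariant under a nontrivial translation, hence empty.
\end{example}

\begin{example}
Let $\G$ be the ascending HNN-extension of $\Z^2$ along $A=\left(\begin{smallmatrix}2&2\\1&2\end{smallmatrix}\right)$. It is of type $\FP$, and $\delta(\G)=h(\G)=3$. Since $\frac12A^2\in\mathrm{SL}_2(\Z)$, we have $\G=\Z[\frac12]^2\rtimes\Z$. The eigenvalues of $A$ are $2\pm\sqrt2$, so no nontrivial power of $A$ has a rational eigenvector. Hence each of the infinitely many classes in $\Z[\frac12]^2$ has commensurator $\Z[\frac12]^2$ and weight $3$, and every other class has a cyclic commensurator. By Theorem B, $\uugd(\G)=4$. All commensurators have infinite index here, which for a virtually polycyclic group would force $\uugd(\G)=h(\G)$.
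\end{example}

\end{document}
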